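\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PN}{\mathbb P^N_\rho}
\newcommand{\EN}{\mathbb E^N_\rho}
\newcommand{\Epi}{E_{\pi_\rho}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Ctest}{\mathcal C^{1,\infty}_c}
\newcommand{\Dpath}{\mathcal D([0,T],\mathcal S')}
\newcommand{\sfD}{\mathsf D}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\allowdisplaybreaks

\title[A short proof of moderate deviations for the FEP]{A short proof of moderate deviations for the facilitated exclusion process in equilibrium}
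\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's moderate deviation principles for the density fluctuation field of the stationary facilitated exclusion process (FEP) on $\Z$. One argument covers the symmetric and asymmetric cases at all moderate scales, which removes a logarithmic restriction in the asymmetric case. The main observation is that the nonlinear part of the current is a product of two independent gap variables. No logarithmic Sobolev inequality, spectral gap or equivalence of ensembles is needed.
\end{abstract}

\maketitle

\section{Introduction}

The facilitated exclusion process is a lattice gas proposed in \cite{RPV} as a model for absorbing phase transitions with a conservation law. On $\Z$, a particle may jump to an empty neighboring site only when its other neighboring site is occupied. Above density $1/2$ the system stays active, and its equilibrium states $\pi_\rho$ are carried by configurations whose empty sites are isolated. In particular, they are not product measures.

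The one-dimensional model is by now well studied. We refer to \cite{AGLS} for its stationary states, to \cite{BBCS,BBS} for step-like initial data, and to \cite{BESS,BES} for hydrodynamic limits. Erignoux and Zhao \cite{EZ} identified the limit of the stationary density fluctuation field, normalized by $\sqrt N$, where $N$ is the scaling parameter.

Moderate deviations concern the same field normalized by $a_N$, with $\sqrt N\ll a_N\ll N$. They were obtained by Gao and Quastel \cite{GQ} for the symmetric simple exclusion process, and by Zhao \cite{ZhaoWASEP} for the weakly asymmetric one. In \cite{Zhao}, Zhao proved them for the symmetric FEP, and for the asymmetric FEP when $a_N\gg\sqrt N(\log N)^2$. That proof, the only one we know of, rests on a super-exponential Boltzmann--Gibbs principle. The principle is derived on boxes that grow with $N$, from a logarithmic Sobolev inequality for the FEP, the sharp equivalence of ensembles of \cite{EZ}, and a cut-off of extreme densities. The lower bound then requires the hydrodynamic limit of a perturbed process and a relative entropy computation.

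We prove the theorem of \cite{Zhao} without any of these ingredients, and without the extra condition on $a_N$; see Theorem \ref{thm:mdp}. Three observations make this possible.
\begin{itemize}
\item[(i)] The Boltzmann--Gibbs principle is needed for just one function,
\[w=(\eta_{-1}-d)\,\eta_0\,(\eta_1-d),\qquad d=(2\rho-1)/\rho,\]
which is the product of the two centered gaps adjacent to a particle at the origin. The gaps are independent under $\pi_\rho$, and a jump exchanges two of them. So one factor of $w$ can be replaced by an average of $k$ gaps. The result is a martingale difference in space with variance at most $1/k$, and it is enough to let $k\to\infty$ \emph{after} $N\to\infty$.
\item[(ii)] Exponential tightness follows from a static bound and the maximal inequality. Thus the Boltzmann--Gibbs principle is not needed uniformly in time.
\item[(iii)] The rate function is, by its definition, the Legendre transform of a quadratic form, and this form is a limit of logarithmic Laplace transforms. The lower bound therefore follows from the G\"artner--Ellis theorem in finite dimension.
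\end{itemize}

Several of the tools come from earlier work. The exponential martingale is used as in \cite{KOV,GQ,Zhao}. That the gaps of the FEP form a simple exclusion process is known, see \cite{BBCS,AGLS,BBS}. Replacing one factor of a product by an average is the method of Gon\c calves, Jara and Simon \cite{GJS}; see \cite{JM,ZhaoWASEP} for exponential versions with product measures, and \cite{GRS} for an $L^2$ version with nearly product measures. It is noted in \cite{Zhao} that it was unclear how to use such a polynomial structure for the FEP, and (i) provides a way. The order of limits in (i) is that of the $L^2$ proof in \cite[Chapter 11]{KL} of the principle of Brox and Rost \cite{BR}. The martingale difference $\zeta$ below is, up to normalization, the one used in \cite{Zhao} for the initial measure. Step (iii) is a hands-on form of the arguments of Baldi and of Dawson and G\"artner, see \cite[Sections 4.5 and 4.6]{DZ}.

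Section \ref{sec:model} contains the definitions, a concentration bound for $\pi_\rho$ and the theorem. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}, each time for both cases at once.

\subsection{Notation}
Let $\Sch$ be the Schwartz space on $\R$ and $\Sch'$ its strong dual. The space $\Dpath$ of c\`adl\`ag paths carries the Skorokhod topology, generated by the Skorokhod pseudometrics of the continuous seminorms on $\Sch'$. (The theorem for the weak dual is a consequence.) We write $\nabla=\partial_u$ and $\Delta=\partial_u^2$. The space $\Ctest$ consists of the compactly supported functions $H$ on $[0,T]\times\R$ such that $\nabla^nH$ and $\partial_t\nabla^nH$ are continuous for all $n\geq0$. For $G\in\Sch$, set
\[|G|_N^2=\frac1N\sum_{x\in\Z}G(\tfrac xN)^2,\qquad \|G\|_*=\max_{0\leq n\leq3}\,\sup_{u\in\R}\,(1+u^2)|\nabla^nG(u)|.\]
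We write $a_N\ll b_N$ when $a_N/b_N\to0$. Constants $C$ may change from line to line and depend on $\rho$ and $T$, but not on $N$.

\section{Model and Results}\label{sec:model}

\subsection{The Facilitated Exclusion Process}
Let $\Omega=\{0,1\}^\Z$. For $\eta\in\Omega$, let $\eta^{x,x+1}$ be $\eta$ with the values at $x$ and $x+1$ exchanged, and let $\tau_xg(\eta)=g(\eta_{x+\cdot})$. The FEP $(\eta(t))_{t\geq0}$ is the Markov process with generator $\mathscr L_N=\gamma_N\mathscr L$, where, for local $f$,
\[\mathscr Lf(\eta)=\sum_{x\in\Z}c_{x,x+1}(\eta)\{f(\eta^{x,x+1})-f(\eta)\}.\]
The two cases are:
\begin{itemize}
\item \emph{symmetric}: $\gamma_N=N^2$ and $c_{x,x+1}=\eta_{x-1}\eta_x(1-\eta_{x+1})+\eta_{x+2}\eta_{x+1}(1-\eta_x)$;
\item \emph{asymmetric}: $\gamma_N=N$ and $c_{x,x+1}=\eta_{x-1}\eta_x(1-\eta_{x+1})$.
\end{itemize}
The current $c_{x,x+1}(\eta_x-\eta_{x+1})$ equals $\tau_xh-\tau_{x+1}h$ in the first case and $\tau_xj$ in the second, where
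\[h=\eta_{-1}\eta_0+\eta_0\eta_1-\eta_{-1}\eta_0\eta_1,\qquad j=\eta_{-1}\eta_0(1-\eta_1).\]

\subsection{Invariant measures of the FEP}
Fix $\rho\in(1/2,1)$ and put $d=2-1/\rho\in(0,1)$. Let $\pi_\rho$ be the law of the stationary Markov chain $(\eta_x)_{x\in\Z}$ on $\{0,1\}$ in which a $0$ is always followed by a $1$, and a $1$ is followed by a $1$ with probability $d$. It has density $\rho$ and is invariant for both dynamics \cite{BESS,AGLS,EZ}. It is carried by the set $\mathscr E$ of configurations with no two adjacent empty sites, and
\begin{equation}\label{linear}
\eta_x\eta_{x+1}=\eta_x+\eta_{x+1}-1\qquad\text{on }\mathscr E.
\end{equation}
Call \emph{gaps} the distances between consecutive particles. A stationary two-state chain is reversible, so the Markov property gives:
\begin{equation}\label{gaps}
\begin{gathered}
\text{given $\eta_0=1$, the gaps on both sides of the origin are independent,}\\
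\text{and each equals $1$ with probability $d$ and $2$ with probability $1-d$.}
\end{gathered}
\end{equation}
In particular,
\[\tilde h(\rho):=\Epi[h]=\rho d(2-d)=\frac{2\rho-1}{\rho},\qquad A(\rho):=\Epi[j]=\rho d(1-d)=\frac{(1-\rho)(2\rho-1)}{\rho}.\]

Write $\bar g=g-\Epi[g]$ and $\mathcal F_y=\sigma(\eta_x:x\leq y)$. We shall use Hoeffding's lemma in the following form: if $E[Y|\mathcal F]=0$ and $|Y|\leq c$ with $c$ bounded and $\mathcal F$-measurable, then $E[e^Y|\mathcal F]\leq e^{c^2/2}$.

\begin{lemma}\label{lem:subgauss}
For every local function $g$ there is a constant $C_g$ such that, for all $b\in\ell^1(\Z)$,
\[\log\Epi\Big[\exp\Big\{\sum_xb_x\tau_x\bar g\Big\}\Big]\leq C_g\sum_xb_x^2.\]
\end{lemma}

\begin{proof}
We have $\Epi[\bar g|\mathcal F_y]=\bar g$ for large $y$. As $y\to-\infty$, this conditional expectation tends to zero geometrically in $L^\infty$, because the second eigenvalue of the chain is $d-1\in(-1,0)$. Hence the numbers $\delta_y=\|\Epi[\bar g|\mathcal F_y]-\Epi[\bar g|\mathcal F_{y-1}]\|_\infty$ are summable. Let $S=\sum_xb_x\tau_x\bar g$. The bounded martingale $\Epi[S|\mathcal F_y]$ goes from $0$ at $y=-\infty$ to $S$ at $y=+\infty$, and its increment at $y$ is bounded by $\sum_x|b_x|\delta_{y-x}$. By Hoeffding's lemma and Young's convolution inequality, $\log\Epi[e^S]\leq\frac12\|\delta\|_{\ell^1}^2\|b\|_{\ell^2}^2$.
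\end{proof}

\subsection{Moderate deviations for the fluctuation fields}
Fix $T>0$. Let $\PN$ and $\EN$ be the law and expectation of the FEP started from $\pi_\rho$. Given $\sqrt N\ll a_N\ll N$, define $\mu^N=(\mu^N_t)_{0\leq t\leq T}$ by
\[\mu^N_t(G)=\frac1{a_N}\sum_{x\in\Z}(\eta_x(t)-\rho)\,G(\tfrac xN),\qquad G\in\Sch.\]
The following symbols allow us to treat the two cases together:
\[
\begin{array}{l|cccc}
 & J & \sfD & v & \kappa\\ \hline
\text{symmetric} & h & \Delta & \tilde h'(\rho)=\rho^{-2} & 1\\
\text{asymmetric} & j & \nabla & A'(\rho)=\rho^{-2}-2 & 0
\end{array}
\]
Put $B(\rho)=\rho(1-\rho)(2\rho-1)$. For $\mu\in\Dpath$, define
\begin{align*}
\ell_T(\mu,H)&=\mu_T(H_T)-\mu_0(H_0)-\int_0^T\mu_s\big((\partial_s+v\sfD)H_s\big)\,ds,\\
Q_{\rm dyn}(\mu)&=\sup_{H\in\Ctest}\Big\{\ell_T(\mu,H)-\kappa A(\rho)\int_0^T\|\nabla H_s\|^2_{L^2(\R)}\,ds\Big\},\\
Q_{\rm ini}(\mu)&=\sup_{\phi\in\mathcal C_c^\infty(\R)}\Big\{\mu_0(\phi)-\frac12B(\rho)\|\phi\|^2_{L^2(\R)}\Big\}.
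\end{align*}
Then $Q=Q_{\rm ini}+Q_{\rm dyn}$ is the function called $Q^{\rm sym}$ or $Q^{\rm asym}$ in \cite{Zhao}, according to the case.

\begin{theorem}\label{thm:mdp}
Let $\rho\in(1/2,1)$ and $\sqrt N\ll a_N\ll N$. In both the symmetric and the asymmetric case, for every closed set $\mathcal C$ and every open set $\mathcal O$ in $\Dpath$,
\begin{align}
\limsup_{N\to\infty}\frac N{a_N^2}\log\PN(\mu^N\in\mathcal C)&\leq-\inf_{\mu\in\mathcal C}Q(\mu),\label{upper}\\
\liminf_{N\to\infty}\frac N{a_N^2}\log\PN(\mu^N\in\mathcal O)&\geq-\inf_{\mu\in\mathcal O}Q(\mu).\label{lower}
\end{align}
Moreover, $Q$ has compact level sets.
\end{theorem}

\begin{remark}
The Boltzmann--Gibbs principle of \cite{Zhao} is stated for all local functions and uniformly in time. We prove only the instance that the theorem requires, Proposition \ref{prop:BG}. No result of \cite{Zhao} is used.
\end{remark}

\section{The upper bound}\label{sec:upper}

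Set
\[\theta_N=a_N/N\to0,\qquad\beta_N=a_N^2/N=N\theta_N^2\to\infty.\]
Discarding finitely many $N$, we assume $\theta_N\leq1\leq\beta_N$. For a local function $g$ and $G\in\Sch$, consider the function on $\Omega$
\[X^N(g,G)=\frac1{a_N}\sum_xG(\tfrac xN)\,\tau_x\bar g,\]
and let $X^N_s(g,G)$ be its value at $\eta(s)$. Thus $\mu^N_s(G)=X^N_s(\eta_0,G)$. Summation by parts and Lemma \ref{lem:subgauss} give, respectively,
\begin{gather}
|X^N(\eta_{\pm1},G)-X^N(\eta_0,G)|\leq\|\nabla G\|_{L^1(\R)}/a_N,\label{shift}\\
\log\Epi\big[e^{\beta_NX^N(g,G)}\big]\leq C_g\,\beta_N|G|_N^2.\label{static}
\end{gather}
Static bounds pass to time integrals by Jensen's inequality and stationarity: for bounded $V$,
\begin{equation}\label{jensen}
\EN\Big[\exp\int_0^tV_s(\eta(s))\,ds\Big]\leq\sup_{s\leq t}\Epi\big[e^{tV_s}\big].
\end{equation}

For a bounded random variable $Z$, let
\[\Lambda_N(Z)=\beta_N^{-1}\log\EN\big[e^{\beta_NZ}\big].\]
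By H\"older's inequality, $\Lambda_N$ is convex. Call a sequence $(Z_N)$ \emph{negligible} if $\limsup_N\Lambda_N(\lambda Z_N)\leq0$ for all $\lambda\in\R$. By convexity, negligible sequences form a vector space, and it contains every sequence that tends to zero uniformly. We write $Y_N\simeq Z_N$ if $Y_N-Z_N$ is negligible.

We now introduce the exponential martingale. For $G\in\Sch$, write $G_x=G(x/N)$ and
\begin{align*}
\Gamma^N(G)&:=\beta_N^{-1}e^{-\beta_NX^N(\eta_0,G)}\mathscr L_Ne^{\beta_NX^N(\eta_0,G)}\\
&\phantom{:}=\frac{\gamma_N}{\beta_N}\sum_xc_{x,x+1}\Big(e^{\theta_N(\eta_x-\eta_{x+1})(G_{x+1}-G_x)}-1\Big).
\end{align*}
The exponential lies in the domain of the generator because $\sum_x|G_x|<\infty$, see \cite[Section I.3]{Liggett}. Let $\Gamma^N_s(G)$ be the value at $\eta(s)$. If $H\in\Ctest$, or if $H\in\Sch$ does not depend on time, then
\begin{equation}\label{martingale}
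\mathscr M^N_t(H)=\exp\Big\{\beta_N\Big[\mu^N_t(H_t)-\mu^N_0(H_0)-\int_0^t\big(\mu^N_s(\partial_sH_s)+\Gamma^N_s(H_s)\big)\,ds\Big]\Big\}
\end{equation}
is a positive martingale started from $1$, see \cite[Appendix 1.7]{KL}.

Expand the exponential in $\Gamma^N(G)$. By the formulas for the current, the first order term is
\[\frac1{a_N}\sum_xN^2(G_{x+1}-2G_x+G_{x-1})\,\tau_x\bar h\qquad\text{or}\qquad\frac1{a_N}\sum_xN(G_{x+1}-G_x)\,\tau_x\bar j,\]
according to the case. We could center $h$ and $j$ because the discrete derivatives sum to zero. The second order term is $\frac{\gamma_N}{2N}\sum_xc_{x,x+1}(G_{x+1}-G_x)^2$, which is $O(1/N)$ in the asymmetric case. The remainder is $O(1/N)$ in both cases. Taylor's formula for $G$ now yields
\begin{equation}\label{expansion}
\Gamma^N(G)=X^N(J,\sfD G)+\frac\kappa{2N}\sum_xc_{x,x+1}\,\nabla G(\tfrac xN)^2+O(1/a_N),
\end{equation}
uniformly over $\eta$ and over any set of functions $G$ on which $\|G\|_*$ is bounded.

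Next we isolate the nonlinear part of $J$. Let
\[w=(\eta_{-1}-d)\,\eta_0\,(\eta_1-d).\]
The cubic terms cancel in
\[h+w=(1-d)(\eta_{-1}\eta_0+\eta_0\eta_1)+d^2\eta_0,\qquad j+w=(1-d)\eta_{-1}\eta_0-d\,\eta_0\eta_1+d^2\eta_0.\]
By \eqref{linear}, both are affine functions of $\eta_{-1},\eta_0,\eta_1$ on $\mathscr E$. The three coefficients add up to $(2-d)^2$ for $h+w$ and to $(2-d)^2-2$ for $j+w$. As $2-d=1/\rho$, this sum is $v$ in each case. Hence, by \eqref{shift},
\begin{equation}\label{decomposition}
X^N(J,G)=vX^N(\eta_0,G)-X^N(w,G)+O\big(\|\nabla G\|_{L^1(\R)}/a_N\big)\qquad\text{on }\mathscr E.
\end{equation}

The next two statements handle $w$ and the initial condition. They are proved in Subsections \ref{subsec:BG} and \ref{subsec:initial}.

\begin{proposition}\label{prop:BG}
For every $G\in\Ctest$, the sequence $\int_0^TX^N_s(w,G_s)\,ds$ is negligible.
\end{proposition}

\begin{lemma}\label{lem:initial}
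For every $\phi\in\mathcal C_c^\infty(\R)$ there are bounded functions $I_N(\phi)$ of $\eta(0)$ such that
\[\EN\big[e^{\beta_NI_N(\phi)}\big]=1\qquad\text{and}\qquad I_N(\phi)\simeq\mu^N_0(\phi)-\frac12B(\rho)\|\phi\|^2_{L^2(\R)}.\]
\end{lemma}

Let $H\in\Ctest$. In the symmetric case $\Epi[c_{0,1}]=2A(\rho)$, so for $G=H_s$ the middle term of \eqref{expansion} is
\[A(\rho)|\nabla H_s|_N^2+\frac{\theta_N}2X^N\big(c_{0,1},(\nabla H_s)^2\big).\]
Since $\theta_N\to0$, the time integral of the second summand is negligible by \eqref{static} and \eqref{jensen}. Combining \eqref{martingale}--\eqref{decomposition} with Proposition \ref{prop:BG} for $G=\sfD H$, we obtain in both cases
\begin{equation}\label{closed}
\beta_N^{-1}\log\mathscr M^N_T(H)\simeq\ell_T(\mu^N,H)-\kappa A(\rho)\int_0^T\|\nabla H_s\|^2_{L^2(\R)}\,ds.
\end{equation}

\subsection{Laplace transforms and the upper bound}
For $\xi=(\phi,H)$ in the vector space $\mathcal W=\mathcal C_c^\infty(\R)\times\Ctest$, let
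\[F_\xi(\mu)=\mu_0(\phi)+\ell_T(\mu,H),\qquad\Lambda(\xi)=\frac12B(\rho)\|\phi\|^2_{L^2(\R)}+\kappa A(\rho)\int_0^T\|\nabla H_s\|^2_{L^2(\R)}\,ds.\]
Then $F_\xi(\mu)$ is bilinear, $\Lambda$ is a quadratic form, and the definition of $Q$ reads
\begin{equation}\label{legendre}
Q(\mu)=\sup_{\xi\in\mathcal W}\{F_\xi(\mu)-\Lambda(\xi)\}.
\end{equation}

\begin{proposition}\label{prop:laplace}
For every $\xi\in\mathcal W$, we have $\lim_N\Lambda_N(F_\xi(\mu^N))=\Lambda(\xi)$.
\end{proposition}

\begin{proof}
Write $F_\xi$ for $F_\xi(\mu^N)$. Conditioning on $\eta(0)$ shows that $e^{\beta_NI_N(\phi)}\mathscr M^N_T(H)$ has mean one. So, by Lemma \ref{lem:initial} and \eqref{closed}, for every $\xi$ there is a negligible sequence $R_N(\xi)$ with
\[\Lambda_N\big(F_\xi+R_N(\xi)\big)=\Lambda(\xi).\]
Let $0<p<1$, and use this identity for $\xi/p$ and for $p\xi$. By convexity,
\begin{align*}
\Lambda_N(F_\xi)&\leq p\,\Lambda(\xi/p)+(1-p)\,\Lambda_N\big(-\tfrac p{1-p}R_N(\xi/p)\big),\\
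\Lambda(p\xi)&\leq p\,\Lambda_N(F_\xi)+(1-p)\,\Lambda_N\big(\tfrac1{1-p}R_N(p\xi)\big).
\end{align*}
Hence $p\Lambda(\xi)\leq\liminf_N\Lambda_N(F_\xi)\leq\limsup_N\Lambda_N(F_\xi)\leq\Lambda(\xi)/p$. Let $p\to1$.
\end{proof}

The last ingredient is exponential tightness, proved in Subsection \ref{subsec:tight}.

\begin{lemma}\label{lem:tight}
For every $M\geq1$ there is a compact set $\mathcal K_M\subset\Dpath$ such that the restriction of each $F_\xi$ to $\mathcal K_M$ is continuous, and
\[\limsup_{N\to\infty}\beta_N^{-1}\log\PN(\mu^N\notin\mathcal K_M)\leq-M.\]
\end{lemma}

\begin{proof}[Proof of \eqref{upper}]
Let $r<\inf_{\mathcal C}Q$. By \eqref{legendre}, the sets $\{F_\xi>\Lambda(\xi)+r\}$, $\xi\in\mathcal W$, cover the compact set $\mathcal C\cap\mathcal K_M$. Their traces on it are open, so finitely many suffice. By Markov's inequality and Proposition \ref{prop:laplace}, each contains $\mu^N$ with probability at most $e^{-\beta_N(r+o(1))}$. The left side of \eqref{upper} is thus at most $-\min\{r,M\}$. Let $M\to\infty$ and $r\uparrow\inf_{\mathcal C}Q$.
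\end{proof}

\subsection{Exponential tightness}\label{subsec:tight}
We prove Lemma \ref{lem:tight}, starting with estimates for one test function.

\subsubsection{One test function}
We claim that for $G\in\Sch$ with $\|G\|_*\leq\lambda$, and for all $0<\delta\leq T$, $r>0$ and $N$,
\begin{equation}\label{increment}
\PN\Big(\sup_{t\leq\delta}|\mu^N_t(G)-\mu^N_0(G)|>2r\Big)\leq6\,e^{\beta_N(C_\lambda\delta-r)}.
\end{equation}
Indeed, for $t\leq\delta$, \eqref{martingale} gives
\[\mu^N_t(G)-\mu^N_0(G)\leq\beta_N^{-1}\log\mathscr M^N_t(G)+\int_0^\delta|\Gamma^N_s(G)|\,ds.\]
By the maximal inequality, the first term on the right exceeds $r$ at some time with probability at most $e^{-\beta_Nr}$. By \eqref{expansion}, $|\Gamma^N(G)|\leq|X^N(J,\sfD G)|+C_\lambda$. So \eqref{jensen}, \eqref{static} and $e^{|x|}\leq e^x+e^{-x}$ give
\[\EN\Big[\exp\Big\{\beta_N\int_0^\delta|\Gamma^N_s(G)|\,ds\Big\}\Big]\leq2e^{C_\lambda\delta\beta_N}.\]
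Markov's inequality, and the same argument for $-G$, prove \eqref{increment}.

Let $\|G\|_*\leq1$. From \eqref{increment} with $\delta=T$, and \eqref{static} for $\mu^N_0(G)$, we get a constant $C_0\geq0$, independent of $G$, $r$ and $N$, with
\begin{equation}\label{supbound}
\PN\Big(\sup_{t\leq T}|\mu^N_t(G)|>4r\Big)\leq8\,e^{\beta_N(C_0-r)}.
\end{equation}
Next, cut $[0,T]$ at the multiples of $\delta$. By stationarity, \eqref{increment} applies on each piece to $\lambda G$, with $r=\lambda\varepsilon/6$. Letting $N\to\infty$, then $\delta\to0$, then $\lambda\to\infty$, we obtain for every $\varepsilon>0$
\begin{equation}\label{modulus}
\lim_{\delta\to0}\limsup_{N\to\infty}\beta_N^{-1}\log\PN\Big(\sup_{|t-s|\leq\delta}|\mu^N_t(G)-\mu^N_s(G)|>\varepsilon\Big)=-\infty.
\end{equation}

\subsubsection{The compact sets}
What remains is the usual passage to distributions, in the spirit of \cite{Mitoma}. The Hermite expansion is a topological isomorphism from $\Sch$ onto the rapidly decreasing sequences \cite[Theorem V.13]{RS}. In particular, the norms $\|\cdot\|_*$ of the Hermite functions grow at most polynomially. Let $e_1,e_2,\ldots$ be the Hermite functions divided by these norms. Then each $G\in\Sch$ has an expansion $G=\sum_n\widehat G_ne_n$ in $\Sch$, and $q(G)=(\sum_nn^4\widehat G_n^2)^{1/2}$ is a continuous norm on $\Sch$. The separable Hilbert space
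\[\mathcal H=\Big\{\nu\in\Sch':\ \|\nu\|_{\mathcal H}^2:=\sum_nn^{-4}\nu(e_n)^2<\infty\Big\}\]
embeds continuously in $\Sch'$, since $|\nu(G)|\leq\|\nu\|_{\mathcal H}\,q(G)$. As $|\mu^N_t(e_n)|\leq CN/a_N$ for all $n$ and $t$, the path $\mu^N$ is a random element of $\mathcal D([0,T],\mathcal H)$. Each $F_\xi$ is continuous on this space by dominated convergence: a convergent sequence of paths is uniformly bounded, and converges at $0$, at $T$ and at almost every time.

For $L\geq1$, the cube $\mathcal B_L=\{\nu:|\nu(e_n)|\leq4Ln\text{ for all }n\}$ is compact in $\mathcal H$. Summing \eqref{supbound} over $G=e_n$, $r=Ln$, gives
\begin{equation}\label{containment}
\PN\big(\mu^N_t\notin\mathcal B_L\text{ for some }t\leq T\big)\leq16\,e^{\beta_N(C_0-L)}.
\end{equation}
On $\mathcal B_L$, the indices $n>n_0$ contribute at most $16L^2/n_0$ to $\|\nu\|^2_{\mathcal H}$. Apply \eqref{modulus} to $e_1,\ldots,e_{n_0}$, with $n_0$ large depending on $L$ and $\varepsilon$, and then let $L\to\infty$. This shows that \eqref{modulus} also holds with $\|\mu^N_t-\mu^N_s\|_{\mathcal H}$ in place of $|\mu^N_t(G)-\mu^N_s(G)|$.

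Let $\omega'(\mu,\delta)$ be the c\`adl\`ag modulus on $\mathcal D([0,T],\mathcal H)$. Recall from \cite[Section 4.1]{KL} that it decreases to zero with $\delta$ for each path, and is at most $\sup_{|t-s|\leq2\delta}\|\mu_t-\mu_s\|_{\mathcal H}$. Also, a set of paths with values in a fixed compact set is relatively compact if $\omega'(\cdot,\delta)\to0$ uniformly on it. For each integer $m\geq1$, choose $\delta_m>0$ such that
\[\PN\big(\omega'(\mu^N,\delta_m)>1/m\big)\leq e^{-mM\beta_N}\qquad\text{for all }N.\]
The previous paragraph gives this for large $N$, and decreasing $\delta_m$ handles the finitely many others. Let $\mathcal K_M$ be the closure of the set of $\mathcal B_{M+C_0}$-valued paths with $\omega'(\mu,\delta_m)\leq1/m$ for all $m$. It is compact, and $\PN(\mu^N\notin\mathcal K_M)\leq18e^{-M\beta_N}$ by \eqref{containment}. Finally, the inclusion of $\mathcal D([0,T],\mathcal H)$ in the Hausdorff space $\Dpath$ is continuous, so the two topologies agree on $\mathcal K_M$. This proves Lemma \ref{lem:tight}.\qed

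\subsection{Super-exponential Boltzmann--Gibbs principle}\label{subsec:BG}
We prove Proposition \ref{prop:BG}. Fix $G\in\Ctest$ and write $Z_N(g)=\int_0^TX^N_s(g,G_s)\,ds$.

For $\eta\in\mathscr E$ with $\eta_0=1$, let $0=y_0>y_1>y_2>\cdots$ be the occupied sites in $(-\infty,0]$, and set
\[\sigma_i=\mathbf 1\{y_{i-1}-y_i=1\}-d,\qquad i\geq1.\]
Set $\sigma_i=0$ if $\eta_0=0$. Since $y_i\geq-2i$, the variable $\sigma_i$ depends only on $\eta_{-2i},\ldots,\eta_0$, and we extend it to $\Omega$ as a function of these coordinates. Let
\[\zeta=\eta_0(\eta_1-d),\qquad m_k=\frac1k\sum_{i=1}^k\sigma_i,\qquad g_i=\zeta\,(\sigma_i-\sigma_{i+1}).\]
By the definition of $\pi_\rho$ and by \eqref{gaps},
\begin{equation}\label{zeta}
|\zeta|\leq1,\qquad\Epi[\zeta|\mathcal F_0]=0,\qquad\Epi[m_k^2]=\rho d(1-d)/k\leq1/k.
\end{equation}
On $\mathscr E$ we have $\sigma_1=\eta_0(\eta_{-1}-d)$. Therefore, for each $k\geq1$,
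\begin{equation}\label{telescope}
w=\zeta\sigma_1=\sum_{i=1}^{k-1}\Big(1-\frac ik\Big)g_i+\zeta m_k.
\end{equation}
All terms here have mean zero, by \eqref{zeta}.

\subsubsection{Exchanging two gaps}
We show that $Z_N(g_i)$ is negligible for fixed $i$. For local $f$, let
\[\mathscr D_y(f)=\frac12\Epi\big[c_{y,y+1}(\eta)\{f(\eta^{y,y+1})-f(\eta)\}^2\big],\qquad\mathscr D(f)=\sum_y\mathscr D_y(f).\]
Since $\Epi[\mathscr L(f^2)]=0$, we have $\mathscr D(f)=-\Epi[f\mathscr Lf]$ in both cases. We use the standard Feynman--Kac bound, which requires only the invariance of $\pi_\rho$: for $V$ continuous on $[0,T]\times\Omega$,
\begin{equation}\label{FK}
\log\EN\Big[\exp\int_0^TV_s(\eta(s))\,ds\Big]\leq\int_0^T\sup_f\big\{\Epi[V_sf^2]-\gamma_N\mathscr D(f)\big\}\,ds,
\end{equation}
where $f$ ranges over local functions with $\Epi[f^2]=1$. See \cite[Appendix 1.7]{KL} and \cite{Wu}. (For $V$ constant in time, the exponential of the right side bounds the norm of $e^{T(\mathscr L_N+V)}$ on $L^2(\pi_\rho)$, local functions being a core. The general case follows by multiplying such bounds over short time intervals.)

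Let $\mathscr A^\pm=\{\eta\in\mathscr E:\sigma_{i+1}-\sigma_i=\pm1\}$, so that $g_i=\zeta(\mathbf 1_{\mathscr A^-}-\mathbf 1_{\mathscr A^+})$ on $\mathscr E$. On $\mathscr A^+$, site $y_i-1$ is occupied and site $y_i+1$ is empty, so $c_{y_i,y_i+1}=1$ in both cases. The jump $\eta\mapsto\eta':=\eta^{y_i,y_i+1}$ exchanges the two gaps adjacent to $y_i$, and preserves the other gaps, $\eta_0$ and $\zeta$. By \eqref{gaps}, it is a $\pi_\rho$-preserving bijection from $\mathscr A^+$ onto $\mathscr A^-$. Hence
\[\Epi[g_if^2]=\Epi\big[\mathbf 1_{\mathscr A^+}\,\zeta\,\{f(\eta')-f(\eta)\}\{f(\eta')+f(\eta)\}\big].\]
If $\Epi[f^2]=1$, then $\Epi[\mathbf 1_{\mathscr A^+}\{f(\eta')+f(\eta)\}^2]\leq2\Epi[\mathbf 1_{\mathscr A^-\cup\mathscr A^+}f^2]\leq2$. As $-2i\leq y_i\leq-1$, the Cauchy--Schwarz inequality gives
\[\Epi[g_if^2]^2\leq4\sum_{y=-2i}^{-1}\mathscr D_y(f).\]
Translating and summing, we get $\sum_x\Epi[(\tau_xg_i)f^2]^2\leq8i\,\mathscr D(f)$. So, for finitely supported $b$,
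\[\sum_xb_x\Epi[(\tau_xg_i)f^2]-\gamma_N\mathscr D(f)\leq\|b\|_{\ell^2}\sqrt{8i\,\mathscr D(f)}-\gamma_N\mathscr D(f)\leq\frac{2i}{\gamma_N}\|b\|_{\ell^2}^2.\]
Take $b_x=\lambda\theta_NG_s(x/N)$. By \eqref{FK}, for every $\lambda\in\R$,
\[\Lambda_N\big(\lambda Z_N(g_i)\big)\leq\frac{2i\lambda^2}{\gamma_N}\int_0^T|G_s|_N^2\,ds\longrightarrow0.\]
In view of \eqref{telescope}, $Z_N(w-\zeta m_k)$ is negligible for every fixed $k$.

\subsubsection{The averaged term}
For finitely supported $b$, let
\[S=\sum_xb_x\tau_x(\zeta m_k),\qquad U=\sum_xb_x^2\,\tau_x(m_k^2).\]
The variable $\tau_xm_k$ is $\mathcal F_x$-measurable and $\tau_x\zeta$ is $\mathcal F_{x+1}$-measurable. By \eqref{zeta} and Hoeffding's lemma, applied from right to left, $\Epi[e^{2S-2U}]\leq1$. Write $e^S=e^{S-U}e^U$, and use the Cauchy--Schwarz inequality and then Lemma \ref{lem:subgauss} for $g=m_k^2$:
\[\log\Epi[e^S]\leq\frac12\log\Epi[e^{2U}]\leq\frac1k\sum_xb_x^2+C_k\sum_xb_x^4.\]
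Take $b_x=\lambda T\theta_NG_s(x/N)$. Uniformly in $s$, we have $\sum_xb_x^2\leq C_G\lambda^2\beta_N$ and $\sum_xb_x^4=O(\theta_N^2\beta_N)=o(\beta_N)$. By \eqref{jensen},
\[\limsup_{N\to\infty}\Lambda_N\big(\lambda Z_N(\zeta m_k)\big)\leq C_G\lambda^2/k.\]

To conclude, convexity gives
\[\Lambda_N\big(\lambda Z_N(w)\big)\leq\frac12\Lambda_N\big(2\lambda Z_N(w-\zeta m_k)\big)+\frac12\Lambda_N\big(2\lambda Z_N(\zeta m_k)\big).\]
The upper limit of the right side as $N\to\infty$ is at most $2C_G\lambda^2/k$. Since $k$ is arbitrary, Proposition \ref{prop:BG} is proved.\qed

\subsection{The initial measure $\pi_\rho$}\label{subsec:initial}
We prove Lemma \ref{lem:initial}. By the definition of $\pi_\rho$, for $z\in\R$,
\[\Epi\big[e^{z\tau_x\zeta}\big|\mathcal F_x\big]=e^{\psi(z)\eta_x},\qquad\psi(z):=\log(1-d+de^z)-dz=\frac12d(1-d)z^2+O(|z|^3).\]
Let $b_x=\rho\theta_N\phi(x/N)$ and, with $\eta=\eta(0)$, define
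\[I_N(\phi)=\frac1{\beta_N}\sum_x\big\{b_x\tau_x\zeta-\psi(b_x)\eta_x\big\}
=\rho X^N_0(\zeta,\phi)-\frac1{\beta_N}\sum_x\psi(b_x)\bar\eta_x-\frac\rho{\beta_N}\sum_x\psi(b_x).\]
Conditioning from right to left shows that $e^{\beta_NI_N(\phi)}$ has mean one. Consider the three terms on the right. By \eqref{linear}, $\rho\zeta=\rho\bar\eta_1+(1-\rho)\bar\eta_0$ on $\mathscr E$, so the first is $\mu^N_0(\phi)+O(1/a_N)$ by \eqref{shift}. The second is negligible by Lemma \ref{lem:subgauss}, because $\sum_x\psi(b_x)^2=O(\theta_N^2\beta_N)$. Finally,
\[\frac\rho{\beta_N}\sum_x\psi(b_x)\longrightarrow\frac12\rho^3d(1-d)\|\phi\|^2_{L^2(\R)}=\frac12B(\rho)\|\phi\|^2_{L^2(\R)}.\]
This proves the lemma, and completes the proof of the upper bound.\qed

\section{The lower bound}\label{sec:lower}

No further estimate on the process is required. We check that the functionals $F_\xi$ separate paths, and then reduce the problem to finitely many of them.

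\subsection{Uniqueness for the linear equation}

\begin{lemma}\label{lem:separate}
If $\mu\in\Dpath$ and $F_\xi(\mu)=0$ for all $\xi\in\mathcal W$, then $\mu=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $\mu_0=0$ and that $\ell_T(\mu,H)=0$ for $H\in\Ctest$. For each $G\in\Sch$, the c\`adl\`ag function $t\mapsto\mu_t(G)$ is bounded. By the Banach--Steinhaus theorem, the family $(\mu_t)_{t\leq T}$ is equicontinuous on $\Sch$. A smooth cut-off in space therefore extends $\ell_T(\mu,H)=0$ to all $H\in C^1([0,T],\Sch)$.

Let $P_t=e^{tv\sfD}$, acting on $\Sch$. This is a heat semigroup in the symmetric case, where $v>0$, and the translation $G\mapsto G(\cdot+vt)$ in the asymmetric case. For $G\in\Sch$ and $\alpha\in C([0,T])$, the function
\[H_s=\int_s^T\alpha(t)\,P_{t-s}G\,dt\]
belongs to $C^1([0,T],\Sch)$ and satisfies $H_T=0$ and $(\partial_s+v\sfD)H_s=-\alpha(s)G$. Thus $\int_0^T\alpha(s)\mu_s(G)\,ds=0$. By right continuity, $\mu_s=0$ for $s<T$. The choice $H_s\equiv G$ then gives $\mu_T=0$.
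\end{proof}

\subsection{Proof of the lower bound}
We recall the lower bound in the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, at speed $\beta_N\to\infty$. Let $Y_N$ be random vectors in $\R^n$ such that $\beta_N^{-1}\log E[e^{\beta_N\lambda\cdot Y_N}]\to\Phi(\lambda)$ for all $\lambda\in\R^n$, where $\Phi$ is finite and differentiable. Then, for every open set $\mathcal U\subset\R^n$ and every $z\in\mathcal U$,
\[\liminf_{N\to\infty}\beta_N^{-1}\log P(Y_N\in\mathcal U)\geq-\sup_{\lambda\in\R^n}\{\lambda\cdot z-\Phi(\lambda)\}.\]
Strict convexity of $\Phi$ is not required, so the degeneracy of $\Lambda$ in the asymmetric case is harmless.

Let $\mu\in\mathcal O$ with $Q(\mu)<\infty$, and take $M=Q(\mu)+1$. By Lemma \ref{lem:separate} and bilinearity, for each $\nu\in\mathcal K_M\setminus\mathcal O$ there is $\xi\in\mathcal W$ with $|F_\xi(\nu)-F_\xi(\mu)|>1$. This inequality persists near $\nu$ in $\mathcal K_M$, and $\mathcal K_M\setminus\mathcal O$ is compact. So there are $\xi_1,\ldots,\xi_n\in\mathcal W$ such that, with $\mathbf F=(F_{\xi_1},\ldots,F_{\xi_n})$, every $\nu\in\mathcal K_M$ with $|\mathbf F(\nu)-\mathbf F(\mu)|<1$ belongs to $\mathcal O$. Consequently,
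\begin{equation}\label{reduction}
\PN\big(|\mathbf F(\mu^N)-\mathbf F(\mu)|<1\big)\leq\PN(\mu^N\in\mathcal O)+\PN(\mu^N\notin\mathcal K_M).
\end{equation}
By Proposition \ref{prop:laplace}, the G\"artner--Ellis theorem applies to $Y_N=\mathbf F(\mu^N)$, with the quadratic form $\Phi(\lambda)=\Lambda(\sum_i\lambda_i\xi_i)$. Together with \eqref{legendre}, it gives
\[\liminf_{N\to\infty}\beta_N^{-1}\log\PN\big(|\mathbf F(\mu^N)-\mathbf F(\mu)|<1\big)\geq-\sup_{\xi\in{\rm span}(\xi_1,\ldots,\xi_n)}\{F_\xi(\mu)-\Lambda(\xi)\}\geq-Q(\mu).\]
The last term of \eqref{reduction} decays at rate at least $M>Q(\mu)$. Hence $\liminf_N\beta_N^{-1}\log\PN(\mu^N\in\mathcal O)\geq-Q(\mu)$, which proves \eqref{lower}.

Finally, \eqref{lower} for the complement of $\mathcal K_M$ shows that $\{Q<M\}\subset\mathcal K_M$ for every $M\geq1$. On $\mathcal K_M$, the function $Q$ is a supremum of continuous functions, so its level sets are compact. The proof of Theorem \ref{thm:mdp} is complete.\qed

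\end{document}
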